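\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Cutting at tubes in high-dimensional percolation:\\
a short proof that mean-field behavior is semi-decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc-Renaudie showed that, for Bernoulli percolation in dimensions $d>6$, the critical two-point
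function is asymptotic to a multiple of $|x|^{2-d}$ if and only if an upper bound of that order
holds at a single subcritical parameter whose susceptibility exceeds a computable threshold.
We give a short proof of this theorem. We cut connections at long isolated straight paths, which
we call tubes. The two sides of a tube are far apart and barely interact, so the resulting
expansion converges however large the triangle diagram is. It gives an exact convolution equation
for the two-point function, which we analyze by elementary real-space estimates.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main results}
Fix integers $d>6$ and $L\geq1$, and join $x,y\in\Z^d$ by an edge when $0<\|x-y\|_1\leq L$.
Under $\Pb_p$ the edges are open independently with probability $p$. We write $p_c$ for the
critical probability, and
\[
\tau_p(x)=\Pb_p(0\lr x),\qquad \chi(p)=\sum_x\tau_p(x),\qquad
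\jp{x}=\max(1,|x|),\qquad \varphi(x)=\jp{x}^{2-d},
\]
where $|x|$ is the Euclidean norm.

One expects $\tau_{p_c}$ to be asymptotic to a multiple of $\varphi$ for all such $d$ and $L$.
The lace expansion of Hara and Slade \cite{HS} leads to this conclusion when $L$ is large
\cite{HHS}, and when $L=1$ and $d\geq11$ \cite{Hara,FH}. Other routes to mean-field bounds
were found in \cite{DP,DMPS}. All these arguments need a small parameter in the model, which
makes the triangle diagram small. Blanc-Renaudie \cite[Theorem 1.1]{BR} replaced this
requirement by a condition at one subcritical point. Our purpose is to give a simpler proof of
that result.

\begin{theorem}[Blanc-Renaudie]\label{thm:main}
For $d>6$ and $L\geq1$ there is a function $f:\R_+\to\R_+$, computable uniformly in $d$ and $L$,
for which {\rm(a)} and {\rm(b)} below are equivalent.
\begin{itemize}
\item[\rm(a)] For some $C>0$ and some $p_0<p_c$, we have $\chi(p_0)\geq f(C)$ and
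$\tau_{p_0}\leq C\varphi$ on $\Z^d$.
\item[\rm(b)] For some $A>0$, we have $\tau_{p_c}(x)\sim A\varphi(x)$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}
As observed in \cite{BR}, a finite computation can certify (a), so (b) is semi-decidable.

For an integer $C\geq1$, say that $p$ is \emph{$C$-good} if $p<p_c$, $\chi(p)\geq2$ and
$\tau_p\leq C\varphi$. Throughout, $c,K,r_0$ are positive constants depending only on $d,L,C$,
while $K_r$ may also depend on an integer $r$. We write $o(1)$ for a quantity that is at most
$\eta$ in absolute value once $|x|$ exceeds a threshold depending only on $d,L,C,\eta$.
None of these depends on $p$, and all of them are computable. The core of the paper is the
following exact equation.

\begin{theorem}\label{thm:equation}
For every $C$-good $p$ and every integer $r\geq r_0$, there are $m,\psi:\Z^d\to\R$ with
\[
\tau_p=\psi+m*\tau_p,
\]
and
\[
|m|+|\psi|\leq K_r\varphi^2,\qquad \|m\|_1\leq1+K/r,\qquad m(e_1)\geq c,\qquad
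\sum_x\psi(x)\geq 1/8 .
\]
\end{theorem}
From it we deduce an asymptotic relation, which gives Theorem \ref{thm:main} after one
continuity argument.

\begin{theorem}\label{thm:asymptotic}
For every $C$-good $p$ there is $\lambda_p\in[-K,K]$ such that
\[
\lambda_p\tau_p(x)+\frac{(\varphi*\tau_p)(x)}{\chi(p)}=(1+o(1))\varphi(x).
\]
\end{theorem}

\paragraph{Other notations and standard tools.}
We write $e_1$ for the first basis vector, $\Omega$ for the degree of the graph, and $\delta_x$
for the unit mass at $x$. Paths are self-avoiding. An edge \emph{touches} a set of vertices if
it has an endpoint in that set. The cluster of $v$ \emph{off} $A$ is the set of vertices
reached from $v$ by open paths with no vertex in $A$; it is empty if $v\in A$. Let
$\tau^A(v,x)$ be the probability that it contains $x$. Constants may change from line to line,
and $r_0$ is increased finitely many times.

We use the following classical facts; see \cite{Gri,AN,DCT}.
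\begin{itemize}
\item For $p<p_c$, $\tau_p$ decays exponentially, and $\chi(p)\to\infty$ as $p\uparrow p_c$.
Also $\tau_p(x)\uparrow\tau_{p_c}(x)$.
\item Russo's formula: for $p<p_c$, $\frac{d}{dp}\tau_p(x)$ is the expected number of pivotal
edges for $\{0\lr x\}$, and $\chi'(p)$ is the sum of these derivatives.
\item The BK inequality $\Pb_p(E\circ F)\leq\Pb_p(E)\Pb_p(F)$ for increasing events with finite
witnesses, and the tree-graph inequality
$\Pb_p(v\lr w,\,v\lr z)\leq\sum_y\tau_p(y-v)\tau_p(w-y)\tau_p(z-y)$.
\item $p_c\leq1/2$, since the graph contains $\Z^2$, and $\chi(p)\leq\sum_n(p\Omega)^n$.
Hence every $C$-good $p$ lies in $[1/(2\Omega),1/2]$.
\end{itemize}
Finally, for integers $0<a,b<d$ with $a+b>d$, and for $R\geq1$,
\begin{equation}\label{eq:conv}
\sum_y(R+|y|)^{-a}\jp{x-y}^{-b}\leq K(R+|x|)^{d-a-b}.
\end{equation}
For $R=1$ this is the elementary bound \cite[Proposition 1.7]{HHS}. That case also covers
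$|x|\geq R$, and for $|x|<R$ one splits the sum at $|y|=2R$. Since $d\geq7$, we have in
particular
\begin{equation}\label{eq:conv2}
\varphi*\varphi\leq K\jp{\cdot}^{4-d}\leq K\jp{\cdot}^{-3},\qquad
\varphi*\jp{\cdot}^{-3}\leq K\jp{\cdot}^{-1},\qquad
\varphi^2*\varphi^2\leq K\varphi^2,
\end{equation}
where the last bound holds because $2d-4>d$.

\subsection{About the proofs}
The lace expansion cuts a connection at an edge. The interaction between the two sides is then
a triangle diagram, which need not be small. We cut instead at a \emph{tube}: a straight open
path with $r$ interior vertices, at which all other edges are closed. The future of the
connection must avoid the tube itself. This is a large effect, but it is always the same one,
so we build it into the function that we expand. The rest of the past interacts with the future
through a triangle diagram opened by a distance $r$, and this is at most $K/r$.

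Tubes have a tiny probability $q$, so the pieces between tubes are large. In Section
\ref{sec:tubes} we show that these two effects balance: the two-point function $g$ of
tube-free paths satisfies $q\|g\|_1\leq K$, with $K$ \emph{independent of $r$}.

In Section \ref{sec:expansion} we alternate two explorations of a cluster. One stops at tubes,
and the other stops on meeting the past. Each round contracts by a factor $K/r$, and Theorem
\ref{thm:equation} follows.

In Section \ref{sec:asymptotics} we use that equation twice. With $r$ large, it shows that
$\tau_p$ varies slowly. With $r=r_0$, convolving it with the harmonic function $\varphi$ then
gives Theorem \ref{thm:asymptotic}. So the size of $\tau_p/\varphi$ at infinity is controlled by
its value at one fixed point, and this value hardly changes once $\chi$ is large.

\subsection{Further remarks}
\textbf{Comparison with \cite{BR}.} The proof in \cite{BR} approximates connections by a Markov
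chain of clusters. It establishes a spectral gap and a local central limit theorem for that
chain, and then runs an induction over scales. We need none of these steps, and we use no
result of \cite{BR}. We do share its guiding observation that clusters interact mainly at short
distances. Its method gives more than Theorem \ref{thm:main}, namely error rates and sharp
asymptotics for the susceptibility, the radius of gyration and the near-critical two-point
function. We do not reprove these.

\medskip\noindent
\textbf{Borrowed ideas.} Writing a restricted connection as a free one minus a correction, and
iterating, is the scheme of Hara and Slade \cite{HS}. The $\varphi^2$ bound and the
loop-by-loop way of obtaining it follow \cite{HHS}; inequality \eqref{eq:3G} is a form of the 3G
inequality \cite{CFZ}. The use of an open triangle at large separation goes back to
\cite{AN,BA}, and the proofs in Section \ref{sec:AN} are modeled on the argument of Aizenman and
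Newman \cite{AN}. Tubes are patterns in the sense of Kesten \cite{Kes}, and forbidding them is a
diminishment in the spirit of \cite{AG}. Lemma \ref{lem:explore} is an exact form of the
exploration behind the Hammersley--Simon--Lieb inequality \cite{Ham}. The closest recent work
in that direction is the partial reversal of that inequality by Panis and Schapira \cite{PS}.
Lemma \ref{lem:slow} is a quantitative Choquet--Deny argument \cite{CD}. Equations like that of
Theorem \ref{thm:equation} are solved in \cite{HHS,Hara,BHK,LS} using a small parameter or an
infrared bound; here slow variation takes their place.

\medskip\noindent
\textbf{Computability.} Each constant is obtained from earlier ones by explicit operations and
by bounding sums of explicit functions. The one subsequence argument comes at the very end,
after $f$ has been fixed. The resulting $f$ is far too large for numerical use.

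\subsection{Table of notation}
\begin{center}\small
\begin{tabular}{lll}
\hline
Symbol & Meaning & Location\\\hline
$T_v,\ \ell,\ q$ & interior, displacement and probability of a tube & Section \ref{sec:tubesmain}\\
$g,\ g^B,\ \kappa$ & tube-free two-point functions; $\kappa=q\,g(\cdot-\ell)$ & Section \ref{sec:tubesmain}\\
$\bar\tau,\ \bar\chi$ & two-point function and susceptibility off $T_0$ & Section \ref{sec:tubesmain}\\
$S,\ X,\ S_t$ & explored set, its exits, and the past of the exit $t$ & Lemma \ref{lem:explore}\\
$\pi_\nu,\ \tau_\nu,\ h_\nu,\ \nu\cP$ & terms of one step of the expansion & Section \ref{sec:step}\\
$\rho,\ k,\ W_x,\ [\nu]_x$ & weights and the associated costs & Section \ref{sec:diagrams}\\
\hline
\end{tabular}
\end{center}

\section{Tubes and explorations}\label{sec:tubes}
In Sections \ref{sec:tubes} and \ref{sec:expansion} we fix a $C$-good $p$ and an integer
$r\geq r_0$, and we drop $p$ from the notation.

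\subsection{Main results}\label{sec:tubesmain}
Let $\ell=(r+1)e_1$ and $T_v=\{v-ie_1:1\leq i\leq r\}$. The \emph{tube at $v$} is
\emph{present} if the $r+1$ edges of the straight path $v-\ell,\,v-\ell+e_1,\dots,v$ are open
and all other edges touching $T_v$ are closed. This event depends only on the edges touching
$T_v$, and its probability $q$ satisfies $1/K_r\leq q\leq2^{-r}$. Let
\[
\bar\tau(x)=\tau^{T_0}(0,x),\qquad\bar\chi=\|\bar\tau\|_1 .
\]

A path \emph{traverses} the tube at $v$ if that tube is present and the path runs through it
from $v-\ell$ to $v$. An open path that traverses no tube is \emph{tube-free}. Equivalently,
each of its stretches of $r+1$ consecutive steps $+e_1$ has a third open edge at one of its $r$
interior vertices. So the event $G(a,b)$ that there is a tube-free path from $a$ to $b$ is
increasing. It is witnessed by the edges of the path together with the open edges at the interior
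vertices of the path. Let
\[
g(x)=\Pb(G(0,x))\leq\tau(x),\qquad \kappa(x)=q\,g(x-\ell),
\]
and let $g^B(a,b)\leq g(b-a)$ be the probability that some tube-free path from $a$ to $b$ has no
vertex in $B$. The goal of this section is to prove two estimates.

\begin{proposition}\label{pro:g}
We have $q\|g\|_1\leq K$, and $g(x)\leq2e^{-|x|/K_r}$ for all $x$.
\end{proposition}

\begin{proposition}\label{pro:drift}
If $p_0<p$ are $C$-good, then $\tau_p(x)\leq\tau_{p_0}(x)+K/\chi(p_0)$ for all $x$.
\end{proposition}

\subsection{An exact exploration formula}
\begin{lemma}\label{lem:explore}
Let $B$ be finite and let $\C$ be the cluster of $w$ off $B$. Let $S,X$ be random subsets of
$\C$ such that:
\begin{itemize}
\item[\rm(i)] $X$ contains every vertex of $\C\setminus S$ that equals $w$ or is joined to $S$
by an open edge;
\item[\rm(ii)] each event $\{S=S',X=X'\}$ depends only on the edges touching $S'$.
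\end{itemize}
For $t\in X$, let $S_t$ be the union of $S$ and of the clusters off $B\cup S$ of the points of
$X$ that precede $t$ lexicographically. Then
\[
\tau^B(w,x)=\Pb(x\in S)+\sum_t\E\big[\1_{t\in X}\,\tau^{B\cup S_t}(t,x)\big].
\]
\end{lemma}
\begin{proof}
The set $\C$ is almost surely finite. By (i), each open component of $\C\setminus S$ meets $X$.
If $t$ is its first point in $X$, the component is the cluster of $t$ off $B\cup S_t$. Every
other $t\in X$ lies in $S_t$, so its cluster off $B\cup S_t$ is empty. Thus $\C$ is the disjoint
union of $S$ and these clusters. By (ii), the event $\{t\in X,S_t=A\}$ depends only on the edges
touching $A$, so it is independent of the cluster of $t$ off $B\cup A$.
\end{proof}

We apply the lemma in two ways.

\medskip\noindent
\textbf{Exploring up to tubes, from $w$ off $B$.} Let $S$ be the set of endpoints of tube-free
paths from $w$ that avoid $B$. Let $X$ be the set of endpoints of open paths from $w$ that avoid
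$B$, end by traversing a tube, and traverse no other tube. Both sets are empty if $w\in B$.

Extending a tube-free path by an open edge can create a traversal only at its end, which gives
(i). Whether a path is of either kind depends only on the edges touching its vertices other
than the last, and for a path of either kind these vertices lie in $S$. Hence changing edges
that do not touch $S$ destroys no such path. It creates none either, as one sees by stopping a
new path at its first vertex outside $S$. This gives (ii). Note that $T_v\subset S$ for
$v\in X$. We obtain
\begin{equation}\label{eq:tube}
\tau^B(w,x)=g^B(w,x)+\sum_v\E\big[\1_{v\in X}\,\tau^{B\cup S_v}(v,x)\big].
\end{equation}

\noindent
\textbf{Exploring up to an obstacle.} A \emph{state} is a pair $(v,A)$ with $A$ finite and
$A\supset T_v$. Given a state, start from $v$ with $B=T_v$. Let $S$ be the cluster of $v$ off
$A$, and let $X$ consist of the points of $A\setminus T_v$ that equal $v$ or are joined to $S$
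by an open edge. Conditions (i) and (ii) are immediate, so
\begin{equation}\label{eq:obstacle}
\tau^A(v,x)=\bar\tau(x-v)-\sum_{w\in A\setminus T_v}\E\big[\1_{w\in X}\,\tau^{T_v\cup S_w}(w,x)\big].
\end{equation}
Since $X$ and $S_w$ lie in the cluster of $v$,
\begin{equation}\label{eq:obstaclebounds}
\Pb(w\in X)\leq\tau(w-v),\qquad
\Pb(w\in X,\,z\in S_w)\leq\sum_y\tau(y-v)\tau(w-y)\tau(z-y).
\end{equation}

\subsection{Tree-graph bounds for tube-free paths}
\begin{lemma}\label{lem:BK}
For all $a,b,z$,
\[
\Pb(G(a,b),\,a\lr z)\leq\sum_yg(y-a)g(b-y)\tau(z-y).
\]
If every path from $0$ to $x$ meets the set $Y$, then $g(x)\leq\sum_{y\in Y}g(y)g(x-y)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a shortest tube-free path from $a$ to $b$. We claim that no open edge $e$ joins
two non-consecutive vertices of $\gamma$. Otherwise, shortcutting through $e$ gives a path
$\gamma'$ that traverses a tube, and this tube must contain $e$. One endpoint of $e$ is then
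interior to the tube, so all its open edges lie on $\gamma'$. But both endpoints of $e$ have an
edge of $\gamma$ that is not on $\gamma'$. This proves the claim.

Let $y\in\gamma$. The part of $\gamma$ up to $y$ gives a witness for $G(a,y)$ in which every edge
touches a vertex of $\gamma$ strictly before $y$. Likewise $G(y,b)$ has a witness in which every
edge touches a vertex strictly after $y$. By the claim these witnesses are disjoint, and BK gives
the second bound. For the first, let $y$ be the last vertex of $\gamma$ on an open path from $a$
to $z$. The rest of that path does not touch $\gamma\setminus\{y\}$, so it is disjoint from both
witnesses.
\end{proof}

\begin{lemma}\label{lem:exit}
When exploring up to tubes from $w$ off $B$, we have for all $v,z$,
\begin{align}
\Pb(v\in X)&\leq q\,g^B(w,v-\ell)\leq\kappa(v-w),\label{eq:exit1}\\
\Pb(v\in X,\,z\in S_v\setminus T_v)&\leq\sum_yg(y-w)\kappa(v-y)\tau(z-y).\label{eq:exit2}
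\end{align}
\end{lemma}
\begin{proof}
Let $\omega'$ be the configuration obtained by closing all edges touching $T_v$. It is
independent of the presence of the tube at $v$, and an increasing event is at most as likely for
$\omega'$ as for the original configuration. Suppose that $v\in X$, and stop the corresponding
path at $v-\ell$. No edge of the tube touches an interior vertex of the stopped path, so this
path is tube-free in $\omega'$. This proves \eqref{eq:exit1}.

Let $\C'$ be the cluster of $w$ in $\omega'$. By Lemma \ref{lem:BK}, for \eqref{eq:exit2} it
suffices to show that $S_v\subset\C'\cup T_v$. If $v\in\C'$, then $\C'\cup T_v$ is the whole
cluster of $w$. If $v\notin\C'$, an open path from $w$ can leave $\C'\cup T_v$ only by traversing
the tube at $v$. Hence $S\subset\C'\cup T_v$, and each $t\in X\setminus S$ other than $v$ lies in
$\C'$. As $T_v\subset S$, the cluster of $t$ off $B\cup S$ lies in $\C'$ as well.
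\end{proof}

\subsection{Proofs of Propositions \ref{pro:g} and \ref{pro:drift}}\label{sec:AN}
We use twice that lines are thin: for every line $\Lambda=u+\Z e_1$ and every $z$,
\begin{equation}\label{eq:line}
\sum_{x\in\Lambda}\tau(x-z)\leq K.
\end{equation}
First, split an open path from $0$ to $x$ at its last vertex $y$ on $\Z e_1$. The second part
avoids $T_y$, so BK gives $\tau(x)\leq\sum_{y\in\Z e_1}\tau(y)\bar\tau(x-y)$. Therefore
$\bar\chi\geq c\chi$. Together with \eqref{eq:obstacle} and \eqref{eq:obstaclebounds}, this shows
that for every state $(v,A)$,
\begin{equation}\label{eq:escape}
\frac1\chi\sum_x\tau^A(v,x)\geq c-\sum_{z\in A\setminus T_v}\tau(z-v).
\end{equation}
Also, by \eqref{eq:conv2}, the open triangle satisfies $\tau^{*3}(\ell)\leq K/r$.

\begin{proof}[Proof of Proposition \ref{pro:g}]
Explore up to tubes from $0$ off $\emptyset$. Sum \eqref{eq:tube} over $x$ and divide by $\chi$.
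Using \eqref{eq:escape}, then \eqref{eq:exit2} with $\kappa\leq q\tau(\cdot-\ell)$, we get
\begin{equation}\label{eq:AN}
1\geq c\,\E|X|-q\sum_{y,v,z}g(y)\tau(v-\ell-y)\tau(z-y)\tau(z-v)
\geq c\,\E|X|-\frac Kr\,q\|g\|_1 .
\end{equation}

Next we bound $\E|X|$ from below. Let $\Lambda$ be a line parallel to $e_1$ with
$0\notin\Lambda$. Let $g_\Lambda(z)$ be the probability that $G(0,z)$ holds after all edges
touching $\Lambda$ are closed; it vanishes for $z\in\Lambda$. Take $u\in\Lambda$ and a neighbor
$z\notin\Lambda$ of $u$. Consider the event defining $g_\Lambda(z)$, the event that $\{z,u\}$ is
open, and the presence of the tube at $u+\ell$. They depend on disjoint sets of edges. Together
they imply $u+\ell\in X$, because the step from $z$ to $u$ is not parallel to $e_1$. So
\[
pq\,g_\Lambda(z)\leq\Pb(u+\ell\in X).
\]
Now split a tube-free path from $0$ to $x\in\Lambda$ at its first vertex $z$ that has an open
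edge to $\Lambda$. The witness for the first part does not touch $\Lambda$ and is disjoint from
the second part. By BK,
\[
g(x)\leq\sum_{u\in\Lambda}\ \sum_{z\text{ neighbor of }u}g_\Lambda(z)\tau(x-z).
\]
Summing over $x\in\Lambda$ with \eqref{eq:line} gives
$q\sum_{x\in\Lambda}g(x)\leq K\sum_{u\in\Lambda}\Pb(u+\ell\in X)$. The line through $0$
contributes at most $K$ to $\|g\|_1$. Hence $q\|g\|_1\leq K+K\,\E|X|$, and \eqref{eq:AN} yields
\[
q\|g\|_1\leq K+\frac Kr\,q\|g\|_1 .
\]
Since $\|g\|_1\leq\chi<\infty$, the first claim follows for $r\geq r_0$.

In particular $\|g\|_1\leq K_r$. So for some $1\leq i\leq K_r$, the annulus
$Y=\{y:(i-1)L<\|y\|_1\leq iL\}$ satisfies $\sum_{y\in Y}g(y)\leq1/2$. By Lemma \ref{lem:BK},
$g(x)\leq\frac12\max_{y\in Y}g(x-y)$ whenever $\|x\|_1>iL$. Iterating gives
$g(x)\leq2^{1-\|x\|_1/(iL)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:drift}]
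Take $r=r_0$ and any $C$-good parameter. Let $\C_v$ be the cluster of $0$ off $T_v$. Suppose that
the tube at $v$ is present, that $v-\ell\in\C_v$, and that $v$ is connected to $x$ off
$\C_v\cup T_v$. Then $\{v-e_1,v\}$ is pivotal for $\{0\lr x\}$. By Russo's formula, conditioning
on $\C_v$, and \eqref{eq:escape},
\[
\chi'\geq q\chi\sum_v\E\Big[\1_{v-\ell\in\C_v}\Big(c-\sum_{z\in\C_v}\tau(z-v)\Big)\Big]
\geq q\chi\big(c\bar\chi-\chi\,\tau^{*3}(\ell)\big).
\]
In the last step we used the tree-graph inequality, and the identity
$\Pb(v-\ell\in\C_v)=\bar\tau(v-\ell)$, which comes from the symmetry $y\mapsto v-\ell-y$. As
$\bar\chi\geq c\chi$, taking $r_0$ large gives $\chi'\geq c\chi^2$.

All parameters in $[p_0,p]$ are $C$-good, so integrating gives $p-p_0\leq K/\chi(p_0)$. On this
interval, Russo's formula and BK bound the derivative of $\tau(x)$ by
$\Omega\|\tau*\tau\|_\infty\leq K$.
\end{proof}

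\section{A convergent expansion}\label{sec:expansion}
The goal of this section is to prove Theorem \ref{thm:equation}.

\subsection{One step of the expansion}\label{sec:step}
For a finite nonnegative measure $\nu$ on states, let
\[
\pi_\nu(v)=\sum_A\nu(v,A),\qquad\tau_\nu(x)=\sum_{v,A}\nu(v,A)\tau^A(v,x).
\]
Let $Q_{w,B}$ be the measure $Q_{w,B}(v,A)=\Pb(v\in X,\,B\cup S_v=A)$, where $S,X$ come from
exploring up to tubes from $w$ off $B$. Then \eqref{eq:tube} reads
$\tau^B(w,\cdot)=g^B(w,\cdot)+\tau_{Q_{w,B}}$. Inserting this in \eqref{eq:obstacle} gives
\begin{equation}\label{eq:step}
\tau_\nu=\pi_\nu*\bar\tau-h_\nu-\tau_{\nu\cP},
\end{equation}
where, with $S,X$ now coming from exploring from $v$ up to the obstacle $A$,
\begin{align*}
h_\nu(x)&=\sum_{v,A}\nu(v,A)\sum_{w\in A\setminus T_v}\E\big[\1_{w\in X}\,g^{T_v\cup S_w}(w,x)\big],\\
\nu\cP&=\sum_{v,A}\nu(v,A)\sum_{w\in A\setminus T_v}\E\big[\1_{w\in X}\,Q_{w,T_v\cup S_w}\big].
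\end{align*}
By \eqref{eq:exit1},
\begin{equation}\label{eq:marginal}
\pi_{\nu\cP}(x)\leq q\,h_\nu(x-\ell).
\end{equation}

We say that $\mu:\Z^d\times\Z^d\to\R_+$ \emph{controls} $\nu$ if, for all $v,z$,
\[
\sum_{A:\,z\in A\setminus T_v}\nu(v,A)\leq\sum_y\mu(y,v)\varphi(z-y).
\]
One should think of $y$ as the point at which the branch of the past leading to $z$ splits off.
Define a kernel $M=M_1+M_2$ on pairs of points by
\begin{align*}
M_1(y,v;y',v')&=r^{d-2}\sum_w\varphi(w-y)\,\varphi(y'-v)\,\varphi(w-y')\,\kappa(v'-w),\\
M_2(y,v;y',v')&=\sum_w\varphi(w-y)\,\varphi(w-v)\,g(y'-w)\,\kappa(v'-y').
\end{align*}

\begin{lemma}\label{lem:control}
If $\mu$ controls $\nu$, then $K\mu M$ controls $\nu\cP$, and
\begin{equation}\label{eq:h}
h_\nu(x)\leq C\sum_{y,v}\mu(y,v)\sum_w\varphi(w-y)\varphi(w-v)g(x-w).
\end{equation}
Moreover, $KM(0,0;\cdot,\cdot)$ controls both $Q_{0,\emptyset}$ and $Q_{0,T_0}$.
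\end{lemma}
\begin{proof}
Fix $(v,A)$ and $w\in A\setminus T_v$. A new state has the form $(v',T_v\cup S_w\cup S'_{v'})$,
where $S',X'$ come from exploring up to tubes in an independent configuration. A point $z$ of the
new set outside $T_{v'}$ lies in $S_w$, in $T_v$, or in $S'_{v'}\setminus T_{v'}$. By
\eqref{eq:obstaclebounds} and Lemma \ref{lem:exit}, these three cases have mass at most $K$ times
\begin{gather*}
\sum_{y'}\varphi(y'-v)\varphi(w-y')\kappa(v'-w)\varphi(z-y'),\qquad
\varphi(w-v)\kappa(v'-w)\1_{z\in T_v},\\
\sum_{y'}\varphi(w-v)g(y'-w)\kappa(v'-y')\varphi(z-y'),
\end{gather*}
respectively. Since $\1_{z\in T_v}\leq r^{d-2}\varphi(z-v)$, the second expression is at most
$r^{d-2}$ times the term $y'=v$ of the first. None of the three depends on $A$. Summing against
$\nu(v,A)$ over the sets $A$ with $w\in A\setminus T_v$ thus produces a factor at most
$\sum_y\mu(y,v)\varphi(w-y)$. This proves the first claim, and \eqref{eq:h} follows in the same
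way from \eqref{eq:obstaclebounds}. For $Q_{0,\emptyset}$ and $Q_{0,T_0}$, only the last two
cases can occur, with $v=w=0$.
\end{proof}

\subsection{Diagrammatic bounds}\label{sec:diagrams}
For $R\in[1,\infty]$, let
\[
\rho(z)=(1+|z|/R)^{2-d},\qquad k(z)=\jp{z}^{-3}+R^{-3},\qquad
W_x(y,v)=\rho(y-x)\rho(v-x)k(y-v).
\]
We use two values of $R$. The value $R=\infty$, for which $\rho=1$, gives $\ell^1$ bounds. A
finite value gives pointwise bounds. We choose it with $r^{2d}+1/q\leq R\leq K_r$, and so large
that
\[
\tilde g(z):=(1+|z|/R)^{2d}g(z)\leq4^dg(z)+\varphi(z)^2 .
\]
This is possible: the bound is trivial for $|z|\leq R$, and for $|z|>R$ it follows from the
exponential decay in Proposition \ref{pro:g}. Let $\tilde\kappa(z)=(1+|z|/R)^{2d}\kappa(z)$. As
$|\ell|\leq R$, we have for both values of $R$,
\begin{equation}\label{eq:tilde}
\|\tilde g\|_1\leq K/q,\qquad\|\tilde\kappa\|_1\leq K,\qquad
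\tilde\kappa(z)\leq Kq\,\varphi(z-\ell).
\end{equation}

\begin{lemma}\label{lem:contraction}
For both values of $R$, and all $x,y,v$,
\begin{align}
\sum_w\varphi(w-y)\varphi(w-v)\rho(w-x)^2&\leq KW_x(y,v),\label{eq:merge}\\
\sum_{y',v'}M(y,v;y',v')W_x(y',v')&\leq\frac KrW_x(y,v).\label{eq:contraction}
\end{align}
\end{lemma}
\begin{proof}
By translation we may take $x=0$. Write $W=W_0$ and $\sigma(z)=(R+|z|)^{2-d}\leq\varphi(z)$, so
that $\sigma=0$ when $R=\infty$. For all $a,b$ we have
$\rho(a+b)\leq\rho(a)(1+|b|/R)^{d-2}$, and
\begin{equation}\label{eq:3G}
\varphi(b-a)\rho(b)\leq K\rho(a)\Phi_a(b),\qquad\text{where }\Phi_a(b)=\varphi(b-a)+\sigma(b).
\end{equation}
Indeed, if $R+|b|\geq(R+|a|)/2$ then $\rho(b)\leq K\rho(a)$. Otherwise $|b-a|\geq(R+|a|)/2$, so
$\varphi(b-a)\rho(b)\leq K\sigma(a)\rho(b)=K\rho(a)\sigma(b)$. By \eqref{eq:conv} and
\eqref{eq:conv2}, $\sigma*\varphi\leq KR^{-3}$ and $\sigma*\varphi*\varphi\leq KR^{-1}$. Hence,
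with $a=y-v$,
\begin{equation}\label{eq:PhiPhi}
\sum_w\Phi_y(w)\Phi_v(w+z)\leq Kk(z+a),\qquad
\sum_{w,z}\Phi_y(w)\Phi_v(w+z)\varphi(z)\leq K\big(\jp{a}^{-1}+R^{-1}\big).
\end{equation}
Two applications of \eqref{eq:3G} and the first bound at $z=0$ give \eqref{eq:merge}.

\smallskip\noindent
\emph{The kernel $M_2$.} By \eqref{eq:tilde} and \eqref{eq:conv2},
\[
\sum_{y',v'}g(y'-w)\kappa(v'-y')W(y',v')\leq\rho(w)^2\|\tilde g\|_1\sum_\xi\tilde\kappa(\xi)k(\xi)
\leq\rho(w)^2\,\frac Kq\Big(\frac qr+R^{-3}\Big)\leq\frac Kr\rho(w)^2 .
\]
So \eqref{eq:merge} gives $M_2W\leq(K/r)W$.

\smallskip\noindent
\emph{The kernel $M_1$.} Write $y'=w+z$ and $v'=w+\xi$. Bound $\kappa(\xi)\rho(v')$ by
$\tilde\kappa(\xi)\rho(w)$, and apply \eqref{eq:3G} to $\varphi(w-y)\rho(w)$ and to
$\varphi(y'-v)\rho(y')$. This gives
\[
M_1W(y,v)\leq Kr^{d-2}\rho(y)\rho(v)\sum_\xi\tilde\kappa(\xi)
\sum_{w,z}\Phi_y(w)\Phi_v(w+z)\varphi(z)\big(\jp{z-\xi}^{-3}+R^{-3}\big).
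\]
By \eqref{eq:PhiPhi}, the term $R^{-3}$ contributes at most
$KR^{-3}(\jp{a}^{-1}+R^{-1})\leq KR^{-1/2}k(a)$ to the inner sum; to see this, distinguish whether
$\jp a\geq R^{1/2}$ or not. For the other term we use
\[
\varphi(z)k(z+a)\leq Kk(a)\big(\varphi(z)+\varphi(z+a)\big),
\]
which holds because $d-2\geq3$ and the larger of $\jp z$ and $\jp{z+a}$ is at least $\jp a/2$.
With \eqref{eq:PhiPhi} and \eqref{eq:conv2}, it shows that the term $\jp{z-\xi}^{-3}$ contributes
at most $Kk(a)(\jp\xi^{-1}+\jp{\xi+a}^{-1})$. Finally, by \eqref{eq:tilde}, for every $b$ and with
$n=q^{-1/(d+1)}$,
\[
\sum_\xi\tilde\kappa(\xi)\jp{\xi+b}^{-1}\leq Kqn^d+K/n\leq Kq^{1/(d+1)}.
\]
Thus $M_1W\leq Kr^{d-2}(q^{1/(d+1)}+R^{-1/2})W$. This is at most $(K/r)W$, since $q\leq2^{-r}$ and
$R\geq r^{2d}$.
\end{proof}

Let $[\nu]_x$ be the infimum of $\sum_{y,v}\mu(y,v)W_x(y,v)$ over all $\mu$ that control $\nu$,
for the finite value of $R$. Let $[\nu]_\infty$ be the same quantity for $R=\infty$. Call $\nu$
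\emph{light} if
\[
[\nu]_\infty\leq K/r,\qquad\text{and}\qquad[\nu]_x\leq K_r\varphi(x)^2\quad\text{for all }x.
\]
By Lemma \ref{lem:control} and \eqref{eq:contraction}, the measures $Q_{0,\emptyset}$ and
$Q_{0,T_0}$ are light.

\begin{proposition}\label{pro:series}
If $\nu$ is light, then $\tau_\nu=h'+(\pi_\nu+m')*\bar\tau$ for some functions $h',m'$ with
\[
|h'|+|m'|\leq K_r\varphi^2,\qquad q\|h'\|_1+\|m'\|_1\leq K/r .
\]
\end{proposition}
\begin{proof}
Let $\nu_n=\nu\cP^n$. By Lemma \ref{lem:control} and \eqref{eq:contraction}, each step multiplies
$[\cdot]_\infty$ and $[\cdot]_x$ by at most $K/r$, and $K/r\leq1/2$ for $r\geq r_0$. Sum
\eqref{eq:h} over $x$, or else use $g\leq K_r\rho^2$ in it, and apply \eqref{eq:merge}. With
Proposition \ref{pro:g}, this gives
\[
q\|h_{\nu_n}\|_1\leq K[\nu_n]_\infty\leq2^{-n}K/r,\qquad
h_{\nu_n}(x)\leq K_r[\nu_n]_x\leq2^{-n}K_r\varphi(x)^2 .
\]
By \eqref{eq:marginal}, we get $\|\pi_{\nu_{n+1}}\|_1\leq2^{-n}K/r$ and
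$\pi_{\nu_{n+1}}\leq2^{-n}K_r\varphi^2$. In particular
$\tau_{\nu_n}\leq\|\pi_{\nu_n}\|_1\to0$. Iterating \eqref{eq:step} proves the result with
$h'=-\sum_{n\geq0}(-1)^nh_{\nu_n}$ and $m'=\sum_{n\geq1}(-1)^n\pi_{\nu_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equation}}
\textbf{An equation for $\bar\tau$.} Write $\bar g=g^{T_0}(0,\cdot)$. By \eqref{eq:tube},
$\bar\tau=\bar g+\tau_{Q_{0,T_0}}$. To create an atom at $e_1$, we average this identity with a
variant. Let $H$ be the event that $\{0,e_1\}$ is the only open edge at $0$. Its probability
$\theta=p(1-p)^{\Omega-1}$ lies in $[c,1/4]$. Explore up to tubes from $0$ off $T_0$, but on $H$
replace $(S,X)$ by $(\{0\},\{e_1\})$. Lemma \ref{lem:explore} still applies, because $0\in S$ and
$H$ depends only on the edges at $0$. Averaging the two identities gives
$\bar\tau=h_0+\tau_\nu$, where
\[
\tfrac12\bar g\leq h_0\leq\bar g,\qquad
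\tfrac\theta2\,\delta_{(e_1,T_0\cup\{0\})}\leq\nu\leq\tfrac\theta2\,\delta_{(e_1,T_0\cup\{0\})}+Q_{0,T_0}.
\]
Since $(T_0\cup\{0\})\setminus T_{e_1}=\{-re_1\}$, the new atom is controlled by the unit mass at
$(y,v)=(-re_1,e_1)$. Hence it is light, and so is $\nu$. By \eqref{eq:exit1},
$\pi_\nu\leq\theta\delta_{e_1}+q\bar g(\cdot-\ell)$. Proposition \ref{pro:series} now gives
\begin{equation}\label{eq:bar}
\bar\tau=\bar h+m*\bar\tau,\qquad\bar h=h_0+h',\qquad m=\pi_\nu+m',
\end{equation}
with $|\bar h|+|m|\leq K_r\varphi^2$. Moreover $m(e_1)\geq\theta/2-K/r\geq c$ for $r\geq r_0$.

\medskip\noindent
\textbf{The mass of $m$.} Let $a=1-\sum_xm(x)$. We claim that $a\bar\chi\geq1/8$ for $r\geq r_0$.
If $q\|\bar g\|_1\leq1/2$, then $a\geq1-\theta-1/2-K/r\geq1/8$, while $\bar\chi\geq1$. Otherwise,
summing \eqref{eq:bar} gives
\[
a\bar\chi=\sum_x\bar h(x)\geq\frac1q\Big(\frac14-\frac Kr\Big)\geq\frac18 .
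\]
This proves the claim. In particular $\sum_xm(x)<1$, and since $\pi_\nu\geq0$,
\[
\|m\|_1\leq\sum_xm(x)+2\|m'\|_1\leq1+K/r .
\]

\noindent
\textbf{An equation for $\tau$.} By \eqref{eq:tube}, $\tau=g+\tau_{Q_{0,\emptyset}}$. Proposition
\ref{pro:series} and \eqref{eq:exit1} give $\tau=h+b*\bar\tau$ for some $h,b$ with
$|h|+|b|\leq K_r\varphi^2$. By \eqref{eq:bar},
\[
\psi:=(\delta_0-m)*\tau=(\delta_0-m)*h+b*\bar h .
\]
So $|\psi|\leq K_r\varphi^2$ by \eqref{eq:conv2}, and $\sum_x\psi(x)=a\chi\geq a\bar\chi\geq1/8$.
\qed

\section{Asymptotics for the two-point function}\label{sec:asymptotics}
In this section we prove Theorem \ref{thm:asymptotic}, and then Theorem \ref{thm:main}. We will
use the following estimate. If $|b|\leq B\jp{\cdot}^{-d-1/2}$, then
\begin{equation}\label{eq:tail}
\Big|(b*\varphi)(x)-\varphi(x)\sum_yb(y)\Big|\leq KB\jp{x}^{-1/2}\varphi(x).
\end{equation}
To see this, write the difference as $\sum_yb(y)(\varphi(x-y)-\varphi(x))$. For $|y|\leq|x|/2$,
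use $|\varphi(x-y)-\varphi(x)|\leq K|y|\jp{x}^{1-d}$. For $|y|>|x|/2$, bound the two terms
separately. Note that \eqref{eq:tail} applies when $|b|\leq B\varphi^2$, because $2d-4\geq d+3$.

\subsection{Slow variation}
\begin{lemma}\label{lem:slow}
For every $C$-good $p$ and every unit vector $e\in\Z^d$, we have
$\tau_p(x)-\tau_p(x-e)=o(1)\varphi(x)$.
\end{lemma}
\begin{proof}
By symmetry we may take $e=e_1$. Let $r\geq r_0$, take $m,\psi$ from Theorem \ref{thm:equation},
and set $m_1=(\delta_0+m)/2$. Then $\tau_p=\psi/2+m_1*\tau_p$. We iterate this $r$ times, and
convolve with $\nabla=\delta_0-\delta_{e_1}$. By \eqref{eq:conv2},
\[
\nabla*\tau_p=\psi'+b*\tau_p,\qquad b=\nabla*m_1^{*r},\qquad|\psi'|+|b|\leq K_r\varphi^2 .
\]
Let $\beta=(\delta_0+\delta_{e_1})/2$, and assume, as we may, that $c\leq1/2$. Since
$m(e_1)\geq c$ and $\|m\|_1\leq1+K/r$, we can write $m_1=c\beta+m_2$ with
$\|m_2\|_1\leq(1-c)(1+2K/r)$. Also,
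$\|\nabla*\beta^{*i}\|_1=2^{1-i}\binom{i}{\lfloor i/2\rfloor}\leq2(i+1)^{-1/2}$. If $N$ is a
binomial variable with parameters $r$ and $c$, the binomial theorem gives
\[
\|b\|_1\leq2e^{2K}\,\E\big[(N+1)^{-1/2}\big]\leq2e^{2K}(cr)^{-1/2},
\]
where we used Jensen's inequality and $\E[(N+1)^{-1}]\leq1/(cr)$. By $\tau_p\leq C\varphi$ and
\eqref{eq:tail} applied to $|b|$,
\[
|\tau_p(x)-\tau_p(x-e_1)|\leq\big(Kr^{-1/2}+K_r\jp{x}^{-1/2}\big)\varphi(x).
\]
It remains to take $r$ large, and then $|x|$ large.
\end{proof}

\subsection{Deconvolution: proof of Theorem \ref{thm:asymptotic}}
Apply Theorem \ref{thm:equation} with $r=r_0$. The function $\tau_p$ is invariant under signed
permutations of the coordinates. After averaging the equation over this group, we may assume that
$m$ and $\psi$ are invariant too. Let $F=\delta_0-m$ and $s=\sum_x\psi(x)\in[1/8,K]$. Then
$F*\tau_p=\psi$, so $\sum_xF(x)=s/\chi(p)$. Also $|F|\leq K\jp{\cdot}^{-d-3}$. Define
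\[
Z(x)=(F*\varphi)(x)-\frac{s}{\chi(p)}\varphi(x)=\sum_yF(y)\big(\varphi(x-y)-\varphi(x)\big).
\]
We claim that $|Z|\leq K\jp{\cdot}^{-d-1/2}$. We may assume that $|x|\geq2$. The terms with
$|y|>|x|/2$ contribute at most $K|x|^{-d-1}$. For $|y|\leq|x|/2$, expand $|x-y|^{2-d}$ to second
order in $y$. The first-order terms cancel by symmetry. By symmetry again, the second-order terms
add up to a multiple of the Laplacian of $|x|^{2-d}$, which is zero. The remainder is at most
\[
K|x|^{-d-1}\sum_{|y|\leq|x|/2}|y|^3|F(y)|\leq K|x|^{-d-1}\log|x| .
\]
This proves the claim.

Convolving $F*\tau_p=\psi$ with $\varphi$, and using \eqref{eq:tail}, we obtain
\[
(Z*\tau_p)(x)+\frac s{\chi(p)}(\varphi*\tau_p)(x)=(\psi*\varphi)(x)=(s+o(1))\varphi(x).
\]
It remains to compare $Z*\tau_p$ with $\tau_p\sum_yZ(y)$. Their difference at $x$ is
$\sum_yZ(y)(\tau_p(x-y)-\tau_p(x))$. For an integer $n\geq1$, the terms with $|y|>n$ contribute at
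most $K(n^{-1/2}+\jp x^{-1/2})\varphi(x)$, by $\tau_p\leq C\varphi$ and \eqref{eq:tail}. For fixed
$n$, the other terms contribute $o(1)\varphi(x)$ by Lemma \ref{lem:slow}. So the difference is
$o(1)\varphi(x)$. Dividing by $s$ proves the theorem with $\lambda_p=s^{-1}\sum_yZ(y)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{Choice of $f$.} Let $C\geq1$ be an integer. From now on, the constants are those attached
to $4C$. Fix an integer $n\geq1$ such that, for $4C$-good parameters, the term $o(1)$ in Theorem
\ref{thm:asymptotic} is at most $1/10$ in absolute value whenever $|x|\geq n$. Fix an integer $K$
that is at least the constant of Proposition \ref{pro:drift}, and such that
$4C\varphi*\varphi\leq K\jp{\cdot}^2\varphi$. Let
\[
f_0(C)=10Kn^{d-2}.
\]
Set $f(i)=\max_{1\leq C\leq i+1}f_0(C)$ for integers $i\geq0$, and interpolate linearly. Then $f$
is computable, uniformly in $d$ and $L$, and $f(t)\geq f_0(\lceil t\rceil)$ for all $t>0$.

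\medskip\noindent
\textbf{(b) implies (a).} Under (b) there is $C$ with $\tau_{p_0}\leq\tau_{p_c}\leq C\varphi$ for
every $p_0<p_c$, and $\chi(p_0)\to\infty$ as $p_0\uparrow p_c$.

\medskip\noindent
\textbf{(a) implies (b).} Rounding $C$ up, we may assume that $C$ is an integer, that
$\tau_{p_0}\leq C\varphi$, and that $\chi(p_0)\geq f_0(C)$. We first show that, for
$p\in[p_0,p_c)$,
\begin{equation}\label{eq:bootstrap}
\tau_p\leq4C\varphi\quad\Longrightarrow\quad\tau_p\leq3C\varphi .
\end{equation}
Such a $p$ is $4C$-good, and so is $p_0$. For $|x|\leq n$, Proposition \ref{pro:drift} gives
\[
\tau_p(x)\leq C\varphi(x)+n^{2-d}\leq2C\varphi(x).
\]
At $x_0=ne_1$ we have $(\varphi*\tau_p)(x_0)\leq Kn^2\varphi(x_0)\leq\chi(p)\varphi(x_0)/10$. So
Theorem \ref{thm:asymptotic} gives $\lambda_p\tau_p(x_0)\geq\frac45\varphi(x_0)$, and therefore
$\lambda_p\geq2/(5C)$. For $|x|\geq n$, we apply Theorem \ref{thm:asymptotic} again and drop the
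nonnegative term $\varphi*\tau_p$. This gives
\[
\tau_p(x)\leq\frac{11}{10\lambda_p}\varphi(x)\leq\frac{11C}4\varphi(x),
\]
which proves \eqref{eq:bootstrap}.

The function $p\mapsto\sup_x\tau_p(x)/\varphi(x)$ is continuous on $[p_0,p_c)$. Indeed, each
$\tau_p(x)$ is continuous and increasing in $p$, and $\tau_p$ decays exponentially for $p<p_c$.
This function is at most $C$ at $p_0$, and by \eqref{eq:bootstrap} it takes no value in $(3C,4C]$.
Hence every $p\in[p_0,p_c)$ is $4C$-good.

Finally, let $p\uparrow p_c$ along a sequence on which the bounded numbers $\lambda_p$ converge to
some $\lambda\geq2/(5C)$. Then $\tau_p(x)\to\tau_{p_c}(x)$ for each $x$, while
$(\varphi*\tau_p)(x)/\chi(p)\leq K/\chi(p)\to0$. The error in Theorem \ref{thm:asymptotic} is
uniform in $p$, so
\[
\lambda\,\tau_{p_c}(x)=(1+o(1))\varphi(x).
\]
This is (b), with $A=1/\lambda$.\qed

\end{document}
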